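\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fs{{\mathfrak s}}
\def\gs{\sigma}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}\,}
\def\Ind{{\rm Ind}}
\def\ev{{\rm ev}}
\def\wh{{\rm wh}}
\def\supp{{\rm supp}\,}
\def\stN{{}^*\!N}
\def\faPdc{\fa_{P\C}^*}
\def\dotvar{\,\cdot\,}
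\def\inp#1#2{\langle #1\,,\,#2\rangle}

\begin{document}
\title{Maass--Selberg relations for Whittaker vectors\\ with arbitrary inducing data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
In this paper we prove the Maass--Selberg relations for Whittaker vectors of parabolically induced representations of a real reductive group, for every irreducible admissible inducing representation. That representation need not be square integrable, tempered or unitary, and the group need not be linear or quasi-split. We also obtain the relations for generalized Whittaker vectors attached to even nilpotent orbits.

For inducing representations from the discrete series, the relations were announced by Harish-Chandra \cite{HC} and proven in full by van den Ban \cite[Thm.~3.1]{B2}. That proof reduces to the case of a maximal parabolic subgroup, and then uses an asymptotic argument of Harish-Chandra involving the Casimir operator. Square integrability is already needed to state the result, since the Whittaker vectors are given an inner product by means of the $L^2$-norm of their matrix coefficients. We replace this inner product by a pairing that exists for all representations of finite length. The relations then follow from its functoriality, without a reduction to maximal parabolic subgroups and without constant terms.

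For quasi-split linear groups the Whittaker vectors of an irreducible representation form a space of dimension at most one. In that case, relations of the present type go back to Shahidi's work on local coefficients \cite{Sh}. For the Whittaker--Plancherel formula, in which the relations have their origin, see also Wallach \cite{W4} and, for $p$-adic groups, Delorme \cite{D}.

The closest precursor of our method is the work of Lapid and Mao \cite[\S 2]{LM}. For quasi-split $p$-adic groups they show that matrix coefficients have a stable integral against a generic character, compatible with Jacquet integrals. Over $\R$ they use an ad hoc definition instead. Regularizations for tempered coefficients are given in \cite[\S 6.3]{SV} and \cite{BP}. Our main analytic result is a real analogue of the stable integral that requires only moderate growth.

To formulate the results we use the notation of \cite{B2}. Thus, $G=KAN_0$ is a group of the Harish-Chandra class, $\cP$ is the set of parabolic subgroups $P=M_PA_PN_P$ containing $A$, and $\chi$ is a unitary character of $N_0$ whose derivative is non-zero on each simple root space. Let $P,Q\in\cP$ satisfy $\fa_P=\fa_Q$, and let $\gs$ be an irreducible admissible representation of $M_P$, with Hermitian dual $\gs^*$. The Whittaker vectors of $\Ind_P^G(\gs\otimes\nu\otimes1)$ are parametrized by a space $H^{-\infty}_{\gs,\chi_P}$ of Whittaker vectors of $\gs$, through a map $j(P,\gs,\nu)$. The standard intertwining operators determine matrices $B$ and scalars $\eta$ by
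\begin{align*}
A(Q,P,\gs,\nu)\,j(P,\gs,\nu)&=j(Q,\gs,\nu)\,B(Q,P,\gs,\nu),\\
A(P,Q,\gs,\nu)\,A(Q,P,\gs,\nu)&=\eta(Q,P,\gs,\nu).
\end{align*}
We construct a canonical perfect pairing of $H^{-\infty}_{\gs,\chi_P}$ with $H^{-\infty}_{\gs^*,\chi_P}$, which is positive definite for every unitary $\gs$. Our main result, Theorem \ref{t:MS}, asserts that with respect to these pairings
\begin{equation}\label{e:MSintro}
B(Q,P,\gs^*,-\bar\nu)^*\,B(Q,P,\gs,\nu)=\eta(Q,P,\gs,\nu),\qquad(\nu\in\faPdc).
\end{equation}

In Section \ref{s:stable} we define the stable integral, and in Section \ref{s:inversion} we prove an inversion formula for it. This formula gives the non-degeneracy of the pairing, which is introduced in Section \ref{s:pairing}. These three sections apply to the generalized Whittaker vectors of any nilpotent orbit.

From Section \ref{s:regular} on, $\chi$ is a regular character of the unipotent radical of a standard parabolic subgroup $S$. The setting described above is the case of the minimal parabolic subgroup $S=P_0$, and every even nilpotent orbit gives a further case. In Section \ref{s:j} we show that $j(P,\gs,\nu)$ preserves the pairings. On the way we reprove, in the generality needed here, the bijectivity of $j$ and the exactness of the Whittaker functor. For $S=P_0$ these are due to Wallach \cite[Ch.~15]{W2} and Casselman, Hecht and Mili\v{c}i\'c \cite{CHM}; see also \cite{B1}. For degenerate principal series, see \cite{W3}.

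In Section \ref{s:MS} we derive (\ref{e:MSintro}) from a statement valid for all intertwining operators. Finally, in Section \ref{s:ds} we show that for $\gs$ in the discrete series our pairing is the inner product of \cite{B2} multiplied by the formal degree. Hence (\ref{e:MSintro}) contains \cite[Thm.~3.1]{B2}.

\section{Definition of the stable integral}\label{s:stable}
We fix an invariant bilinear form $\beta$ on $\fg$ such that $-\beta(\dotvar,\theta\dotvar)$ is an inner product, where $\theta$ is the Cartan involution. Writing $G={}^\circ G\times A_G$, we put $\|xa\|=\|\Ad(x)\|_{\rm op}\,e^{|\log a|}$. This norm is submultiplicative and invariant under inversion. The operator norm of any Banach representation of $G$ is bounded by a constant times a power of it, see \cite[2.A.2]{W1}. The left and right regular representations are denoted by $L$ and $R$.

Given $h\in\fa$, we write $\fg(\mu)$ for the $\mu$-eigenspace of $\ad h$. Symbols such as $\fg(\geq1)$ denote the corresponding sums of eigenspaces.

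\begin{defi}\label{d:datum}
A \emph{graded datum} is a triple $(h,\fn,\xi)$, with $h\in\fa$, such that
\begin{enumerate}
\item $\fn$ is an $\ad h$-stable subalgebra with $\fg(\geq1)\subset\fn\subset\fg(>0)$;
\item $\xi\in\fg^*$ vanishes on $[\fn,\fn]$ and on $\fg(\mu)$ for all $\mu\neq1$;
\item if $X\in\fn$ and $\xi\circ\ad X=0$, then $X=0$.
\end{enumerate}
It determines the group $N=\exp\fn$ and its unitary character $\chi(\exp X)=e^{i\xi(X)}$.
\end{defi}

\begin{rem}\label{r:orbits}
Every nilpotent orbit in $\fg$ contains an element $F\in\fg(-1)$ belonging to an $\mathfrak{sl}_2$-triple with neutral element $2h\in\fa$. Put $\xi=\beta(F,\dotvar)$, and let $\fn$ be the sum of $\fg(\geq1)$ and a Lagrangian subspace of $\fg(\frac12)$ for the form $\xi([\dotvar,\dotvar])$. Since $\ad F$ is injective on $\fg(>0)$, this is a graded datum.
\end{rem}

Until the end of Section \ref{s:pairing} we fix a graded datum and a Haar measure on $N$. For $s\geq1$ we put $a_s=\exp((\log s)h)$. Then $\Ad(a_s)=s^\mu$ on $\fg(\mu)$, and $\xi\circ\Ad(a_s)=s\xi$. Let $d$ be the trace of $\ad h$ on $\fn$, and fix $b>0$ such that $\|a_s\|^2\leq s^b$.

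Choose a basis $(X_p)$ of $\fn$, and a basis $(Y_k)$ of a complement $\fc$ of $\fn$ in $\fg$ that consists of eigenvectors of $\ad h$. By (a) we have
$$
Y_k\in\fg(1-\kappa_k),\qquad \kappa_k>0.
$$
In particular $\xi|_\fc=0$. Let $\kappa$ be the minimum of $1$ and the $\kappa_k$.

We assign the degree $1$ to the identity operator $I$, and the degree $\kappa_k$ to $L_{Y_k}$ and $R_{Y_k}$. Let $\cD_l$ be the finite set of words of length $l$ in the letters $I,L_{Y_k},R_{Y_k}$. A word $D$ acts on $C^\infty(G)$, and its degree $|D|$ is the sum of the degrees of its letters. Thus $|D|\geq l\kappa$ for $D\in\cD_l$.

For $r\geq0$ we put $\|f\|_r=\sup_{x\in G}\|x\|^{-r}|f(x)|$. Let $\cM_r$ be the Fr\'echet space of $f\in C^\infty(G)$ with $\|L_uR_vf\|_r<\infty$ for all $u,v\in U(\fg)$. For $f\in\cM_r$ and $\psi\in C_c^\infty(N)$ we define
$$
J_s(f,\psi)=\int_N f(n)\,\chi(n)^{-1}\,\psi(a_s^{-1}na_s)\,dn.
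$$
On $a_s(\supp\psi)a_s^{-1}$ the norm is $O(s^b)$, and this set has volume $O(s^d)$. Therefore
\begin{equation}\label{e:trivial}
|J_s(f,\psi)|\leq C_\psi\,s^{\gamma}\,\|f\|_r,\qquad \gamma:=d+br.
\end{equation}
Integration by parts on $N$ gives
\begin{equation}\label{e:parts}
J_s(R_{\Ad(a_s)X}f,\psi)=is\,\xi(X)\,J_s(f,\psi)-J_s(f,R_X\psi),\qquad(X\in\fn).
\end{equation}

The next lemma is a form of non-stationary phase. It rests on the fact that $\xi$ has trivial stabilizer in $N$. This fact and the above grading, known as the Kazhdan grading, are familiar from the algebraic theory \cite{Ko}, \cite{GG}.

\begin{lemma}\label{l:gain}
Let $\psi\in C_c^\infty(N)$ and $\psi(e)=0$. There exist $\psi_D\in C_c^\infty(N)$, for $D\in\cD_1$, such that for all $f\in\cM_r$ and $s\geq1$,
$$
J_s(f,\psi)=\sum_{D\in\cD_1}s^{-|D|}\,J_s(Df,\psi_D).
$$
If $\psi$ vanishes near $e$, then the $\psi_D$ can be chosen to vanish near $e$.
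\end{lemma}

\begin{proof}
Define smooth real functions on $N$ by
$$
\Ad(n)^{-1}Y_k=\sum_pc_{kp}(n)X_p+\sum_{k'}c'_{kk'}(n)Y_{k'},\qquad q_k(n)=\xi(\Ad(n)^{-1}Y_k).
$$
Then $q_k=\sum_p\xi(X_p)c_{kp}$ and $q_k(e)=0$.

Suppose that all $q_k$ vanish at $n=\exp X$. Then $\xi\circ\Ad(n)^{-1}$ and $\xi$ agree on $\fc$. By Definition \ref{d:datum} (b) they also agree on $\fn$. As $\ad X$ is nilpotent, it follows that $\xi\circ\ad X=0$, hence $n=e$. Likewise, the differentials $dq_k(e):X\mapsto-\xi([X,Y_k])$ have trivial common kernel in $\fn$. Hence some of the $q_k$ form a system of coordinates near $e$.

We claim that $\psi=\sum_kq_k\psi_k$ with $\psi_k\in C_c^\infty(N)$. If $\psi$ vanishes near $e$, take $\psi_k=q_k\psi/\sum_{k'}q_{k'}^2$. If $\psi$ has its support close to $e$, use Taylor's formula in the above coordinates. The general case follows by a partition of unity.

For $Y\in\fg$, the functions $-L_{\Ad(a_s)Y}f$ and $R_{\Ad(a_s)\Ad(n)^{-1}Y}f$ have the same value at $a_sna_s^{-1}$. Taking $Y=Y_k$, integrating and using (\ref{e:parts}), we find
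\begin{align*}
-s^{1-\kappa_k}J_s(L_{Y_k}f,\psi_k)=\;&is\,J_s(f,q_k\psi_k)-\sum_pJ_s\big(f,R_{X_p}(c_{kp}\psi_k)\big)\\
&+\sum_{k'}s^{1-\kappa_{k'}}J_s(R_{Y_{k'}}f,c'_{kk'}\psi_k).
\end{align*}
Now divide by $is$ and sum over $k$.
\end{proof}

We fix $\phi\in C_c^\infty(N)$ with $0\leq\phi\leq1$ and $\phi=1$ near $e$.

\begin{thm}\label{t:stable}
There is a continuous linear functional $J$ on $\cM_r$ with the following properties, for every $f\in\cM_r$.
\begin{enumerate}
\item For every $\psi\in C_c^\infty(N)$ we have $\lim_{s\to\infty}J_s(f,\psi)=\psi(e)J(f)$.
\item If $l\kappa\geq\gamma+1$, then, with $C$ independent of $f$ and $s\geq1$,
$$
|J(f)-J_s(f,\phi)|\leq C\sum_{D\in\cD_l}s^{\gamma-|D|}\,\|Df\|_r.
$$
\item $J(R_Xf)=i\xi(X)J(f)$ for all $X\in\fn$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $s\frac{d}{ds}J_s(f,\phi)=J_s(f,\phi')$, for a function $\phi'\in C_c^\infty(N)$ that vanishes near $e$. Applying Lemma \ref{l:gain} $l$ times and then (\ref{e:trivial}), we obtain
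$$
\Big|s\frac{d}{ds}J_s(f,\phi)\Big|\leq C\sum_{D\in\cD_l}s^{\gamma-|D|}\,\|Df\|_r.
$$
All exponents are at most $-1$. Hence $J(f):=\lim_{s\to\infty}J_s(f,\phi)$ exists and satisfies (b). Continuity follows from (b) with $s=1$.

For (a) we may subtract $\psi(e)\phi$ and assume that $\psi(e)=0$. Apply Lemma \ref{l:gain}, and split each $\psi_D$ as the sum of $\psi_D(e)\phi$ and a function vanishing at $e$. The first part contributes $s^{-|D|}\psi_D(e)J_s(Df,\phi)$, which tends to zero since $Df\in\cM_r$. To the second part we apply the same procedure again. After $l$ steps the remaining terms are $O(s^{\gamma-l\kappa})$ by (\ref{e:trivial}). This proves (a).

For (c) we may assume that $X\in\fn\cap\fg(\mu)$, with $\mu>0$. Then $s\,\xi(X)=s^\mu\xi(X)$. Take $\psi=\phi$ in (\ref{e:parts}), divide by $s^\mu$ and let $s\to\infty$.
\end{proof}

We call $J(f)$ the \emph{stable integral} of $f\chi^{-1}$ over $N$. By (a) it does not depend on $\phi$ or $r$, and it equals the ordinary integral whenever $f|_N$ is integrable.

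\section{An inversion formula}\label{s:inversion}
In this section we recover a Whittaker function from the stable integrals of its smoothings. The smoothing uses the maps
$$
g_t(Y)=a_t\exp(Y/t)\,a_t^{-1},\qquad(Y\in\fg,\;t\geq1).
$$
This is modelled on the conjugated congruence subgroups used by Rodier and by M{\oe}glin and Waldspurger \cite{MW} for $p$-adic groups. Compare also the microlocal calculus of \cite{NV}.

For $\omega\in C_c^\infty(\fg)$ and $\lambda\in\fg^*$ we write $\hat\omega(\lambda)=\int_\fg\omega(Y)e^{i\lambda(Y)}dY$. We fix $\omega$ such that $\hat\omega\geq0$ and $\hat\omega(\xi)>0$.

\begin{lemma}\label{l:c}
The number $c_\omega=\int_N\hat\omega(\xi\circ\Ad(n)^{-1})\,dn$ is finite and positive.
\end{lemma}

\begin{proof}
Positivity is clear. The functions $q_k(n)$ of the proof of Lemma \ref{l:gain} are coordinates of $\xi\circ\Ad(n)^{-1}$. They have no common zero on the sphere $|\log n|=1$, and they satisfy $q_k(a_sna_s^{-1})=s^{\kappa_k}q_k(n)$. Hence $|\xi\circ\Ad(n)^{-1}|$ grows at least like a positive power of $|\log n|$. Since $\hat\omega$ is a Schwartz function, the integral converges.
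\end{proof}

\begin{prop}\label{p:inversion}
Let $W\in C^\infty(G)$ satisfy $W(nx)=\chi(n)W(x)$ for $n\in N$ and $x\in G$. Assume that $\|R_uW\|_r<\infty$ for all $u\in U(\fg)$, and put
$$
W_t(x)=\int_\fg\omega(Y)\,W(g_t(Y)x)\,dY.
$$
Then $W_t\in\cM_r$ for large $t$, and
$$
\lim_{t\to\infty}t^{-d}J(W_t)=c_\omega\,W(e).
$$
\end{prop}

\begin{proof}
We first estimate the derivatives of $W_t$. Right derivatives fall on $W$. For a left derivative, let $Z\in\fg(\mu)$. Let $\tilde Z$ be the vector field near $0$ in $\fg$ that corresponds under $\exp$ to the left invariant vector field $Z$. We have
$$
g_t(Y)\exp(-\tau Z)=a_t\exp(Y/t)\exp(-\tau t^{-\mu}Z)\,a_t^{-1}.
$$
Differentiate at $\tau=0$ and integrate by parts in $Y$. For large $t$ this shows that $L_ZW_t$ is obtained from $W_t$ by replacing $\omega$ with $t^{1-\mu}\,{\rm div}[\omega\,\tilde Z(\dotvar/t)]$. The divergence has its support in $\supp\omega$, and stays bounded in $C^\infty(\fg)$ as $t\to\infty$. The argument can therefore be repeated. Since $\|g_t(Y)\|=O(t^b)$ on $\supp\omega$, we conclude that $W_t\in\cM_r$, and that for every word $D$,
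$$
\|DW_t\|_r\leq C_D\,t^{br+|D|}.
$$

Fix $\varepsilon>0$ with $\varepsilon(2b+d)<\kappa$, and put $s=t^{1+\varepsilon}$. By Theorem \ref{t:stable} (b),
$$
|J(W_t)-J_s(W_t,\phi)|\leq C_l\,t^{(1+\varepsilon)\gamma+br-\varepsilon l\kappa}.
$$
For $l$ large this tends to zero. It remains to find the limit of $t^{-d}J_s(W_t,\phi)$.

We substitute $a_tna_t^{-1}$ for $n$, and use that $g_t(Y)\,a_tna_t^{-1}=a_tna_t^{-1}\,g_t(\Ad(n)^{-1}Y)$. The transformation rule of $W$ cancels the factor $\chi^{-1}$, so that
\begin{equation}\label{e:main term}
t^{-d}J_s(W_t,\phi)=\int_N\int_\fg\phi(a_{t^\varepsilon}^{-1}na_{t^\varepsilon})\,\omega(Y)\,W\big(g_t(\Ad(n)^{-1}Y)\big)\,dY\,dn.
\end{equation}
The support of the integrand has volume $O(t^{\varepsilon d})$. On this support the element $V=\Ad(n)^{-1}Y$ is $O(t^{\varepsilon b})$, so $V/t\to0$ uniformly. For large $t$ we may thus write $\exp(V/t)=\exp X'\exp Y'$, with $X'\in\fn$, $Y'\in\fc$ and
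$$
X'+Y'=V/t+O(t^{2\varepsilon b-2}).
$$
Since $\xi|_\fc=0$, we have $t\,\xi(X')=\xi(V)+O(t^{2\varepsilon b-1})$. The eigenvalues of $\ad h$ on $\fc$ are at most $1-\kappa$, so $\Ad(a_t)Y'=O(t^{\varepsilon b-\kappa})$. Therefore
$$
W(g_t(V))=e^{it\xi(X')}\,W(\exp\Ad(a_t)Y')=e^{i\xi(V)}\,W(e)+O(t^{2\varepsilon b-\kappa}).
$$
It follows that (\ref{e:main term}) equals
$$
W(e)\int_N\phi(a_{t^\varepsilon}^{-1}na_{t^\varepsilon})\,\hat\omega(\xi\circ\Ad(n)^{-1})\,dn+O(t^{\varepsilon(2b+d)-\kappa}).
$$
By Lemma \ref{l:c} and dominated convergence, this tends to $c_\omega W(e)$.
\end{proof}

\section{The canonical pairing}\label{s:pairing}
By a representation we mean a continuous representation $\pi$ in a Hilbert space $H_\pi$ whose restriction to $K$ is unitary. Its Hermitian dual is given by $\pi^*(x)=\pi(x^{-1})^*$. As in \cite[\S 1]{B1}, the space $H_\pi^{-\infty}\supset H_\pi$ consists of the continuous conjugate linear functionals $w\mapsto\inp{\eta}{w}$ on $H_{\pi^*}^\infty$. We write $\inp{w}{\eta}$ for the complex conjugate of $\inp{\eta}{w}$. We put
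$$
H^{-\infty}_{\pi,\chi}=\{\eta\in H_\pi^{-\infty}\mid\pi(n)\eta=\chi(n)\eta\;\;(n\in N)\},\qquad \wh(\pi)=\dim H^{-\infty}_{\pi,\chi}.
$$
The value $\wh(\pi)=\infty$ is allowed.

By an intertwining operator from $\pi_1$ to $\pi_2$ we mean a continuous equivariant map $T:H_{\pi_1}^\infty\to H_{\pi_2}^\infty$ that has a continuous adjoint $T^*:H_{\pi_2^*}^\infty\to H_{\pi_1^*}^\infty$. It extends to generalized vectors by $\inp{T\eta}{w}=\inp{\eta}{T^*w}$.

For admissible representations of finite length we use the Casselman--Wallach theorem \cite[Ch.~11]{W2}. It says that every homomorphism of Harish-Chandra modules extends continuously to the smooth vectors, with closed image, and that the resulting functor is exact. In particular the adjoint exists automatically for such representations.

Let $\pi$ be any representation. For a suitable $r$, the matrix coefficient $\inp{\pi(\dotvar)v}{w}$ belongs to $\cM_r$ and depends continuously on $(v,w)\in H_\pi^\infty\times H_{\pi^*}^\infty$. We may therefore define $E_\pi:H_\pi^\infty\to H_\pi^{-\infty}$ by
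$$
\inp{E_\pi v}{w}=J\big(\inp{\pi(\dotvar)v}{w}\big).
$$

\begin{thm}\label{t:E}
Let $v\in H_\pi^\infty$ and $w\in H_{\pi^*}^\infty$.
\begin{enumerate}
\item $\inp{E_\pi v}{w}=\inp{v}{E_{\pi^*}w}$, and $E_\pi v\in H^{-\infty}_{\pi,\chi}$.
\item $TE_{\pi_1}=E_{\pi_2}T$ for every intertwining operator $T$ from $\pi_1$ to $\pi_2$.
\item $E_\pi v=0$ if and only if $\inp{v}{\zeta}=0$ for all $\zeta\in H^{-\infty}_{\pi^*,\chi}$.
\item Let $T$ be an intertwining operator from $\pi$ to $\pi^*$ such that the form $\inp{\dotvar}{T\dotvar}$ is positive semi-definite. Then $\inp{E_\pi v}{Tv}\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity in (a) follows from Theorem \ref{t:stable} (a) by the substitution $n\mapsto n^{-1}$. Theorem \ref{t:stable} (c) gives $E_{\pi^*}\pi^*(X)=i\xi(X)E_{\pi^*}$ for $X\in\fn$. As $N$ is connected, $E_{\pi^*}\pi^*(n)=\chi(n)E_{\pi^*}$ for $n\in N$. Hence
$$
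\inp{\pi(n)E_\pi v}{w}=\inp{v}{E_{\pi^*}\pi^*(n^{-1})w}=\chi(n)\inp{E_\pi v}{w}.
$$
Assertion (b) holds because $\inp{\pi_2(x)Tv}{w}=\inp{\pi_1(x)v}{T^*w}$.

In (c), the `if' part follows from (a) for $\pi$ and $\pi^*$. Conversely, assume that $E_\pi v=0$ and let $\zeta\in H^{-\infty}_{\pi^*,\chi}$. Put $W(x)=\inp{\pi(x)v}{\zeta}$. The functional $\zeta$ is bounded by a Sobolev norm of some fixed order, so $W$ satisfies the hypotheses of Proposition \ref{p:inversion} for some $r$. For large $t$, the image of $\omega(Y)dY$ under $g_t$ is a smooth compactly supported density on $G$. Such densities map generalized vectors to smooth vectors. Hence $W_t=\inp{\pi(\dotvar)v}{w_t}$ for some $w_t\in H_{\pi^*}^\infty$. Thus $J(W_t)=\inp{E_\pi v}{w_t}=0$, and the proposition gives $\inp{v}{\zeta}=W(e)=0$.

For (d), fix a non-zero $\psi_0\in C_c^\infty(N)$ and put
$$
v_s=\int_N\psi_0(a_s^{-1}na_s)\chi(n)^{-1}\pi(n)v\,dn,\qquad\psi(n)=\int_N\psi_0(n'n)\overline{\psi_0(n')}\,dn'.
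$$
Then $0\leq s^{-d}\inp{v_s}{Tv_s}=J_s(\inp{\pi(\dotvar)v}{Tv},\psi)$. By Theorem \ref{t:stable} (a) the last expression tends to $\psi(e)\inp{E_\pi v}{Tv}$, and $\psi(e)>0$.
\end{proof}

\begin{defi}\label{d:pairing}
The \emph{canonical pairing} of the image of $E_\pi$ with $H^{-\infty}_{\pi^*,\chi}$ is given by
$$
(E_\pi v,\zeta)_\pi=\inp{v}{\zeta}.
$$
\end{defi}

By Theorem \ref{t:E} (c) this pairing is well defined and non-degenerate.

\begin{cor}\label{c:pairing}
Assume that $\wh(\pi)$, $\wh(\pi_1)$ and $\wh(\pi_2)$ are finite.
\begin{enumerate}
\item $\wh(\pi^*)=\wh(\pi)$, and $E_\pi$ maps onto $H^{-\infty}_{\pi,\chi}$. The canonical pairing of $H^{-\infty}_{\pi,\chi}$ with $H^{-\infty}_{\pi^*,\chi}$ is perfect, and $(\eta,\zeta)_\pi=\overline{(\zeta,\eta)_{\pi^*}}$.
\item $(T\eta,\zeta)_{\pi_2}=(\eta,T^*\zeta)_{\pi_1}$ for every intertwining operator $T$ from $\pi_1$ to $\pi_2$.
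\item If $T$ is as in Theorem \ref{t:E} {\rm(d)}, then $(\eta,T\eta)_\pi\geq0$. If $\pi$ is unitary, the canonical pairing is a positive definite inner product.
\end{enumerate}
\end{cor}

\begin{proof}
Non-degeneracy gives $\wh(\pi^*)={\rm rank}\,E_\pi\leq\wh(\pi)$. Interchanging $\pi$ and $\pi^*$ we obtain equality, so $E_\pi$ and $E_{\pi^*}$ are surjective. The other assertions follow from Theorem \ref{t:E} on writing the Whittaker vectors as images of smooth vectors. For the last one take $T=I$, and note that a non-degenerate semi-definite form is definite.
\end{proof}

\begin{cor}\label{c:additive}
Let $\pi_1,\pi,\pi_2$ be admissible of finite length, and let $0\to\pi_1\to\pi\to\pi_2\to0$ be an exact sequence of their Harish-Chandra modules. Then $\wh(\pi)=\wh(\pi_1)+\wh(\pi_2)$.
\end{cor}

\begin{proof}
The associated sequences of smooth and of generalized vectors are exact, by the theorems of Casselman--Wallach and Hahn--Banach. Hence
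$$
0\to H^{-\infty}_{\pi_1,\chi}\to H^{-\infty}_{\pi,\chi}\to H^{-\infty}_{\pi_2,\chi}
$$
is exact. This settles the case $\wh(\pi)=\infty$. Otherwise, the same argument for the dual sequence gives $\wh(\pi_2^*)\leq\wh(\pi^*)<\infty$. Then $E_{\pi_2}$ is surjective by Corollary \ref{c:pairing} (a). By Theorem \ref{t:E} (b), so is the last map displayed.
\end{proof}

\section{Regular characters}\label{s:regular}
From now on $S=M_SA_SN_S$ is a standard parabolic subgroup, and $N=N_S$. Let $h\in\fa\cap[\fg,\fg]$ be the element on which the simple roots in $\fn_S$ take the value $1$, and the other simple roots the value $0$. Then $\fn_S=\fg(\geq1)$ is generated by $\fg(1)$, and the opposite group $\bar S$ has Lie algebra $\bar\fs=\fg(\leq0)$. Every unitary character of $N$ is thus of the form
$$
\chi(\exp X)=e^{i\xi(X)},\qquad\xi=\beta(F,\dotvar),\quad F\in\fg(-1).
$$

\begin{defi}\label{d:regular}
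The character $\chi$ is \emph{regular} if, for $x\in G$, the functional $\xi$ vanishes on $\Ad(x)\bar\fs$ only when $x\in\bar S$. Equivalently, $\Ad(x)^{-1}F\in\bar\fn_S$ only when $x\in\bar S$.
\end{defi}

This condition is closely related to Wallach's notion of a very nice parabolic subgroup \cite{W3}.

\begin{lemma}\label{l:regular}\
\begin{enumerate}
\item If $\chi$ is regular, then $(h,\fn_S,\xi)$ is a graded datum.
\item If $S=P_0$, then $\chi$ is regular if and only if $\xi$ is non-zero on each simple root space.
\item If $F$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $2h$, then $\chi$ is regular.
\item Let $\chi$ be regular and let $P\in\cP$ contain $\bar S$. Then $\chi_P:=\chi|_{M_P\cap N}$ is regular, relative to the parabolic subgroup $M_P\cap S$ of $M_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X\in\fn_S$ and $\xi\circ\ad X=0$. Then $\exp X$ fixes $\xi$, so it belongs to $\bar S\cap N=\{e\}$.

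(b) Write $F=\sum_\alpha F_\alpha$, with $\alpha$ simple and $F_\alpha\in\fg_{-\alpha}$. If $F_\alpha=0$, then a representative of the reflection in $\alpha$ maps $F$ into $\bar\fn_0$, so $\chi$ is not regular.

Now let all $F_\alpha$ be non-zero, and assume that $\Ad(x)^{-1}F\in\bar\fn_0$. By the Bruhat decomposition, $x\in\bar nw\bar P_0$ with $\bar n\in\bar N_0$ and $w\in N_K(\fa)$. The element $\Ad(\bar n)^{-1}F$ has the component $F_\alpha$ in $\fg_{-\alpha}$. It belongs to $\Ad(w)\bar\fn_0$, which is a sum of root spaces. Hence $w^{-1}\alpha>0$ for all simple $\alpha$, so that $x\in\bar P_0$.

(c) The complex adjoint group contains $\Ad(G)$. Let $\bar S_\C$ be the normalizer of $\bar\fs_\C$ in it, and assume that $F'=\Ad(x)^{-1}F\in\bar\fn_S$. The centralizers of $F$ and $F'$ in $\fg$ have dimension $\dim\fg(0)$. Hence the $\bar S_\C$-orbits of $F$ and $F'$ are both Zariski open in $\bar\fn_{S\C}$, and so coincide. It follows that $\Ad(x)$ is the product of an element fixing $F$ and an element of $\bar S_\C$. The first factor preserves $\bar\fs_\C$, since this is a step of the weight filtration of the nilpotent map $\ad F$. Thus $x$ normalizes $\bar\fs$, and $x\in\bar S$.

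(d) Let $m\in M_P$. Then $\Ad(m)\bar\fs=\Ad(m)(\bar\fs\cap\fm_P)+\fa_P+\fn_P$, and $\xi$ vanishes on $\fa_P+\fn_P\subset\bar\fs$. If it also vanishes on the first summand, then $m\in\bar S$.
\end{proof}

By (b), for $S=P_0$ we recover the notion of regularity of \cite{B2}. Every even nilpotent orbit has a representative as in (c), for a suitable $S$. Indeed, on a dominant neutral element of such an orbit the simple roots take only the values $0$ and $2$.

In the rest of the paper $\chi$ is assumed to be regular.

\begin{defi}\label{d:small}
A representation of $G$ is \emph{$S$-small} if it is admissible of finite length, and each of its composition factors occurs in some $\Ind_{\bar S}^G(\delta\otimes\lambda\otimes1)$. Here $\delta$ is a finite dimensional representation of $M_S$ and $\lambda\in\fa_{S\C}^*$.
\end{defi}

By Harish-Chandra's subquotient theorem, \emph{every} admissible representation of finite length is $P_0$-small. The Hermitian dual of an $S$-small representation is $S$-small.

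\section{The map $j(P,\gs,\nu)$ and the pairing}\label{s:j}
Let $P\in\cP$, let $\gs$ be an admissible representation of $M_P$ of finite length, and let $\nu\in\faPdc$. The representation $\pi=\pi_{P,\gs,\nu}=\Ind_P^G(\gs\otimes\nu\otimes1)$ is admissible of finite length. Its smooth vectors are the smooth functions $f:G\to H_\gs^\infty$ with
$$
f(xman)=a^{-\nu-\rho_P}\gs(m)^{-1}f(x),\qquad(x\in G,\;man\in M_PA_PN_P),
$$
on which $G$ acts by left translation. Integration over $K$, with total mass one, identifies $\pi^*$ with $\pi_{P,\gs^*,-\bar\nu}$.

A continuous function $\Phi$ on $G$ with $\Phi(xman)=a^{-2\rho_P}\Phi(x)$ will be called a density for $P$. We normalize the Haar measure on $\bar N_P$ by
\begin{equation}\label{e:measure}
\int_K\Phi(k)\,dk=\int_{\bar N_P}\Phi(u)\,du
\end{equation}
for all such $\Phi$. We use the same convention in the groups $M_P$. This fixes the measures in all stable integrals below.

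Until the end of the proof of Theorem \ref{t:j} we assume that $P\supset\bar S$. Put $U=\bar N_P$ and $\stN=M_P\cap N$. Then $N=U\rtimes\stN$, and the normalized measures satisfy
\begin{equation}\label{e:product}
dn=du\,dm.
\end{equation}
Indeed, if $\Phi$ is a density for $\bar S$, then
$$
x\mapsto\int_{K\cap M_P}\Phi(xk)\,dk=\int_{\stN}\Phi(xm)\,dm
$$
is a density for $P$, to which we apply (\ref{e:measure}).

By Lemma \ref{l:regular} (d), the preceding sections apply to $(M_P,\stN,\chi_P)$. The grading element for $M_P$ differs from $h$ by an element of $\fa_P$. The associated dilations of $\stN$ are therefore still given by conjugation with $a_s$.

Let $H_{\pi,c}^\infty$ be the space of $f\in H_\pi^\infty$ whose support in $G/P$ is contained in the open orbit $UP/P$. Restriction to $U$ identifies it with $C_c^\infty(U,H_\gs^\infty)$. We define the surjective map
$$
\cF:H_{\pi,c}^\infty\to H_\gs^\infty,\qquad\cF f=\int_U\chi(u)f(u)\,du.
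$$

\begin{lemma}\label{l:ev}
For each $\varphi\in H^{-\infty}_{\pi,\chi}$ there is a unique $\ev(\varphi)\in H^{-\infty}_{\gs,\chi_P}$ such that
$$
\inp{\varphi}{g}=\inp{\ev(\varphi)}{\cF g},\qquad(g\in H_{\pi^*,c}^\infty).
$$
\end{lemma}

\begin{proof}
The restriction of $\varphi$ to $H_{\pi^*,c}^\infty$ is a generalized function on $U$ with values in $H_\gs^{-\infty}$. Its product with $\chi$ is left invariant, hence equal to a constant $\ev(\varphi)\in H_\gs^{-\infty}$. This gives the formula. For $m\in\stN$, conjugation by $m$ preserves $du$ and $\chi|_U$, so that $\cF\pi^*(m)=\gs^*(m)\cF$. It follows that $\gs(m)\ev(\varphi)=\chi(m)\ev(\varphi)$.
\end{proof}

Thus $\ev$ is evaluation at $e$, as in \cite{B1} and \cite{B2}. The next computation follows the $p$-adic one in \cite[\S 2]{LM}.

\begin{lemma}\label{l:descent}
For all $f\in H_{\pi,c}^\infty$ we have $\ev(E_\pi f)=E_\gs\cF f$.
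\end{lemma}

\begin{proof}
Choose $\phi(um)=\phi_1(u)\phi_2(m)$, with $\phi_1\in C_c^\infty(U)$ and $\phi_2\in C_c^\infty(\stN)$ both equal to $1$ near $e$. Let $g\in H_{\pi^*,c}^\infty$. By (\ref{e:measure}), $\inp{E_\pi f}{g}$ is the limit of
$$
\int_U\int_N\phi(a_s^{-1}na_s)\,\chi(n)^{-1}\inp{f(n^{-1}u')}{g(u')}\,dn\,du'.
$$
We substitute $n=u'mu^{-1}$, with $u\in U$ and $m\in\stN$. Then $f(n^{-1}u')=\gs(m)f(u)$, and the cut off factor becomes
$$
\phi_1\big((a_s^{-1}u'a_s)\,m_s\,(a_s^{-1}u^{-1}a_s)\,m_s^{-1}\big)\;\phi_2(m_s),\qquad m_s:=a_s^{-1}ma_s.
$$
Only $u,u'$ and $m_s$ in fixed compact sets contribute. On these sets the argument of $\phi_1$ tends to $e$ uniformly. Hence for large $s$ the factor $\phi_1$ may be omitted. By (\ref{e:product}) the integral then equals
$$
\int_{\stN}\phi_2(a_s^{-1}ma_s)\,\chi(m)^{-1}\inp{\gs(m)\cF f}{\cF g}\,dm.
$$
Its limit is $\inp{E_\gs\cF f}{\cF g}$.
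\end{proof}

The following result is usually proven by Bruhat theory, see \cite{CHM} and \cite{W3}. We give a proof in the spirit of Lemma \ref{l:gain}. For another use of integration by parts in Jacquet integrals, for ${\rm GL}(n,\R)$, see \cite{Kim}.

\begin{lemma}\label{l:injective}
If $P=\bar S$ and $\gs$ is finite dimensional, then $\ev$ is injective.
\end{lemma}

\begin{proof}
Assume that $\ev(\varphi)=0$. Put $\tau=\pi^*$. Then $H_\tau^\infty$ is the space of smooth sections of a vector bundle of finite rank over the compact manifold $G/\bar S$, whose origin we denote by $o$. The functional $\ell=\inp{\dotvar}{\varphi}$ vanishes on $H_{\tau,c}^\infty$, and $\ell\circ\tau(X)=i\xi(X)\ell$ for $X\in\fn_S$.

For $f\in H_\tau^\infty$ and a smooth bundle endomorphism $\Psi$ that vanishes near $o$, put
$$
\Lambda_s(f,\Psi)=\ell\big(\tau(a_s)\Psi\,\tau(a_s)^{-1}f\big).
$$
The functional $\ell$ is continuous for some $C^k$-norm, and the operator norms of $\tau(a_s)^{\pm1}$ on $C^k$-sections grow polynomially in $s$. Hence there is a $\gamma'$ such that
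\begin{equation}\label{e:Lambda}
\Lambda_s(f,\Psi)=O(s^{\gamma'})\qquad\mbox{for all $f$ and $\Psi$}.
\end{equation}

By regularity, $\xi$ is non-zero on the isotropy algebra $\fg_y$ of every point $y\neq o$. We may therefore choose $Z(y)\in\fg_y$, depending smoothly on $y\neq o$, with $\xi(Z(y))=1$. Write $Z=\sum_pz_pX_p+\sum_kz'_kY_k$, so that $\sum_p\xi(X_p)z_p=1$. Consider the first order differential operator
$$
\Psi'=\sum_p\tau(X_p)\circ z_p\Psi+\sum_kz_k'\Psi\circ\tau(Y_k).
$$
Its principal symbol is zero, because the vector field generated by $Z(y)$ vanishes at $y$. Hence $\Psi'$ is again a bundle endomorphism that vanishes near $o$. Inserting it in $\Lambda_s$ we find
$$
is\,\Lambda_s(f,\Psi)=\Lambda_s(f,\Psi')-\sum_ks^{1-\kappa_k}\Lambda_s(\tau(Y_k)f,z'_k\Psi).
$$
In the present setting all $\kappa_k\geq1$. Thus (\ref{e:Lambda}) holds with $\gamma'-1$ in place of $\gamma'$. By iteration, $\Lambda_s(f,\Psi)\to0$ as $s\to\infty$.

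Finally, view $\phi$ as a function on the open orbit $N\cdot o$ and take $\Psi=1-\phi$. Since $\tau(a_s)\phi\,\tau(a_s)^{-1}f\in H_{\tau,c}^\infty$, we have $\ell(f)=\Lambda_s(f,\Psi)$ for all $s$. Hence $\ell=0$.
\end{proof}

\begin{thm}\label{t:j}
Let $P\supset\bar S$, let $\gs$ be $(M_P\cap S)$-small and let $\nu\in\faPdc$.
\begin{enumerate}
\item The map $\ev:H^{-\infty}_{\pi,\chi}\to H^{-\infty}_{\gs,\chi_P}$ is an isomorphism of finite dimensional spaces.
\item Let $j(P,\gs,\nu)$ be its inverse. Then for all $\eta\in H^{-\infty}_{\gs,\chi_P}$ and $\zeta\in H^{-\infty}_{\gs^*,\chi_P}$,
$$
\big(j(P,\gs,\nu)\eta\,,\,j(P,\gs^*,-\bar\nu)\zeta\big)_\pi=(\eta,\zeta)_\gs.
$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l:descent}, the image of $\ev$ contains that of $E_\gs$. If $P=\bar S$, then $\stN$ is trivial and $E_\gs$ is the inclusion map. Together with Lemma \ref{l:injective} this gives
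\begin{equation}\label{e:dim}
\wh\big(\Ind_{\bar S}^G(\delta\otimes\lambda\otimes1)\big)=\dim\delta
\end{equation}
for every finite dimensional $\delta$.

We return to general $P$. By (\ref{e:dim}) and Corollary \ref{c:additive}, both applied to $M_P$, the number $\wh(\gs)$ is finite for every small $\gs$. Hence $E_\gs$ is surjective, and so is $\ev$. In particular,
\begin{equation}\label{e:ineq}
\wh(\pi_{P,\gs,\nu})\geq\wh(\gs).
\end{equation}
Since induction is exact, both sides are additive in $\gs$. If $\gs=\Ind_{M_P\cap\bar S}^{M_P}(\delta\otimes\lambda\otimes1)$, then both equal $\dim\delta$, by (\ref{e:dim}) and induction in stages. Therefore (\ref{e:ineq}) is an equality for each composition factor of such a representation, and hence for every small $\gs$. This proves (a).

For (b), write $\eta=E_\gs\cF f$ with $f\in H_{\pi,c}^\infty$. By Lemma \ref{l:descent},
\begin{equation}\label{e:j as E}
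j(P,\gs,\nu)\eta=E_\pi f.
\end{equation}
By Definition \ref{d:pairing} and Lemma \ref{l:ev}, the left-hand side in (b) equals
$$
\inp{f}{j(P,\gs^*,-\bar\nu)\zeta}=\inp{\cF f}{\zeta}=(\eta,\zeta)_\gs.
$$
This completes the proof.
\end{proof}

Let $\cP_S$ be the set of $Q\in\cP$ for which there is a $v\in N_K(\fa)$ with $vQv^{-1}\supset\bar S$. Note that $\cP_{P_0}=\cP$. For each $Q\in\cP_S$ we fix such an element $v=v_Q$, with $v_Q=e$ if $Q\supset\bar S$, and we write $Q'=vQv^{-1}$.

We call a representation $\gs$ of $M_Q$ \emph{small for $Q$} if $v\gs$ is $(M_{Q'}\cap S)$-small. Following \cite[\S 1]{B2}, we then put
$$
H^{-\infty}_{\gs,\chi_Q}=H^{-\infty}_{v\gs,\chi_{Q'}},\qquad j(Q,\gs,\nu)=R_v^{-1}\circ j(Q',v\gs,v\nu).
$$
The space on the left is given the canonical pairing of $v\gs$. Right translation $R_v$ is an isomorphism from $\pi_{Q,\gs,\nu}$ onto $\pi_{Q',v\gs,v\nu}$ that preserves the integrals over $K$. By Corollary \ref{c:pairing} (b), Theorem \ref{t:j} therefore holds for all $Q\in\cP_S$ and all $\gs$ small for $Q$.

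\section{The $B$-matrices and the Maass--Selberg relations}\label{s:MS}
For $k=1,2$, let $P_k\in\cP_S$, let $\gs_k$ be small for $P_k$, and put $\pi_k=\pi_{P_k,\gs_k,\nu_k}$. By Theorem \ref{t:j} (a), every intertwining operator $T$ from $\pi_1$ to $\pi_2$ determines a unique linear map $B_T:H^{-\infty}_{\gs_1,\chi_{P_1}}\to H^{-\infty}_{\gs_2,\chi_{P_2}}$ such that
$$
T\circ j(P_1,\gs_1,\nu_1)=j(P_2,\gs_2,\nu_2)\circ B_T.
$$
The map $T\mapsto B_T$ is linear and respects compositions. Adjoints of maps between spaces of Whittaker vectors will be taken with respect to the canonical pairings.

\begin{thm}\label{t:functorial}\
\begin{enumerate}
\item For every intertwining operator $T$ from $\pi_1$ to $\pi_2$ we have $(B_T)^*=B_{T^*}$.
\item Suppose that $(P_2,\gs_2,\nu_2)=(P_1,\gs_1^*,-\bar\nu_1)$. If the form $\inp{\dotvar}{T\dotvar}$ is positive semi-definite, then so is the form $(\dotvar,B_T\dotvar)$.
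\end{enumerate}
\end{thm}

\begin{proof}
Write $j_k=j(P_k,\gs_k,\nu_k)$ and $j'_k=j(P_k,\gs_k^*,-\bar\nu_k)$. By Theorem \ref{t:j} (b) and Corollary \ref{c:pairing} (b),
$$
(B_T\eta,\zeta)_{\gs_2}=(Tj_1\eta,j_2'\zeta)_{\pi_2}=(j_1\eta,T^*j_2'\zeta)_{\pi_1}=(\eta,B_{T^*}\zeta)_{\gs_1}.
$$
In the situation of (b) we have $(\eta,B_T\eta)_{\gs_1}=(j_1\eta,Tj_1\eta)_{\pi_1}$, which is non-negative by Corollary \ref{c:pairing} (c).
\end{proof}

No genericity of the parameters is required here. The theorem applies for instance to normalized operators at points of reducibility, and to the operators that define complementary series.

Now let $P,Q\in\cP$ satisfy $\fa_P=\fa_Q$, and let $\gs$ be an irreducible admissible representation of $M_P=M_Q$. For ${\rm Re}\,\nu$ sufficiently $P$-dominant, the standard intertwining operator is given by
$$
A(Q,P,\gs,\nu)f(x)=\int_{N_Q\cap\bar N_P}f(x\bar n)\,d\bar n.
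$$
In this formula the measure is the one induced by the inner product on $\fg$, as in \cite[\S 2]{B2}. In the compact picture the operator extends meromorphically to $\nu\in\faPdc$, as a continuous operator on smooth vectors; see \cite{VW} or \cite[\S 10.1]{W2}. We recall the identities
\begin{align}
A(Q,P,\gs^*,-\bar\nu)^*&=A(P,Q,\gs,\nu),\label{e:A adjoint}\\
A(P,Q,\gs,\nu)\,A(Q,P,\gs,\nu)&=\eta(Q,P,\gs,\nu)\,I,\label{e:eta}
\end{align}
where $\eta(Q,P,\gs,\dotvar)$ is a scalar meromorphic function.

For unitary $\gs$ these are found in \cite{KS}. The proof of (\ref{e:A adjoint}) is an application of Fubini's theorem in the region of convergence, and does not use unitarity. For (\ref{e:eta}) in general, embed $\gs$ in a minimal principal series of $M_P$ with parameters $(\delta,\lambda)$, by Casselman's subrepresentation theorem. Both operators then become restrictions of standard operators for the minimal principal series of $G$ with parameters $(\delta,\lambda+\nu)$. The singular hyperplanes of the latter belong to roots that are non-zero on $\fa_P$, so none contains $\lambda+\faPdc$. Their composition is a scalar by \cite{KS}.

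If $P,Q\in\cP_S$ and $\gs$ is small for both, we put $B(Q,P,\gs,\nu)=B_{A(Q,P,\gs,\nu)}$. For $S=P_0$ these conditions are always fulfilled.

\begin{thm}[Maass--Selberg relations]\label{t:MS}
Let $\chi$ be a regular character of $N_0$. Let $P,Q\in\cP$ satisfy $\fa_P=\fa_Q$, and let $\gs$ be any irreducible admissible representation of $M_P$. Then $B(Q,P,\gs,\dotvar)$ is meromorphic on $\faPdc$, and
\begin{align}
B(Q,P,\gs^*,-\bar\nu)^*&=B(P,Q,\gs,\nu),\label{e:B adjoint}\\
B(Q,P,\gs^*,-\bar\nu)^*\,B(Q,P,\gs,\nu)&=\eta(Q,P,\gs,\nu)\,I.\label{e:MS}
\end{align}
If $\gs$ is unitary, then $\gs^*=\gs$ and the adjoints are taken with respect to positive definite inner products.

The same assertions hold for a regular character of $N_S$, where $S$ is any standard parabolic subgroup, provided that $P,Q\in\cP_S$ and that $\gs$ is small for $P$ and $Q$.
\end{thm}

\begin{proof}
We treat general $S$. Outside the singular sets of the operators involved, (\ref{e:B adjoint}) follows from (\ref{e:A adjoint}) and Theorem \ref{t:functorial} (a). Then (\ref{e:MS}) follows from (\ref{e:eta}). The assertion on positivity is Corollary \ref{c:pairing} (c).

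It remains to prove meromorphy. Fix $\eta\in H^{-\infty}_{\gs,\chi_P}$ and $\zeta\in H^{-\infty}_{\gs^*,\chi_Q}$. By (\ref{e:j as E}), transported by $v_P$ and $v_Q$, we may write
$$
j(P,\gs,\nu)\eta=Ef_\nu,\qquad j(Q,\gs^*,\nu)\zeta=Eg_\nu.
$$
Here $f_\nu$ and $g_\nu$ are smooth vectors which, in the coordinates $U$ on the respective open orbits, are given by compactly supported functions independent of $\nu$. In the compact picture they depend holomorphically on $\nu$. By Theorems \ref{t:j} (b) and \ref{t:E},
$$
\big(B(Q,P,\gs,\nu)\eta\,,\zeta\big)=J\big(\inp{\pi_{Q,\gs,\nu}(\dotvar)A(Q,P,\gs,\nu)f_\nu}{g_{-\bar\nu}}\big).
$$
Locally in $\nu$, multiply by a non-zero holomorphic function that cancels the poles of $A$. The matrix coefficient on the right then becomes pointwise holomorphic in $\nu$, and locally bounded in a fixed space $\cM_r$. By Theorem \ref{t:stable} (b) its stable integral is a locally uniform limit of holomorphic functions, hence holomorphic.
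\end{proof}

\begin{rem}
Let $S$ be attached to an even nilpotent orbit, as in Lemma \ref{l:regular} (c). Then $h$ is conjugate to $-h$, so both $\bar S$ and $S$ belong to $\cP_S$. The theorem thus applies to $P=\bar S$, $Q=S$ and every irreducible finite dimensional $\gs$.

For an arbitrary graded datum and arbitrary irreducible admissible $\gs$, Theorem \ref{t:E} (b) together with (\ref{e:A adjoint}) and (\ref{e:eta}) still gives
$$
\big(A(Q,P,\gs,\nu)Ef\,,\,A(Q,P,\gs^*,-\bar\nu)\zeta\big)=\eta(Q,P,\gs,\nu)\,(Ef,\zeta).
$$
Here $f$ is any smooth vector of $\pi_{P,\gs,\nu}$, and $\zeta$ is any Whittaker vector of its Hermitian dual. In that generality we do not claim a parametrization of the Whittaker vectors by those of $\gs$.
\end{rem}

\section{Comparison with the case of the discrete series}\label{s:ds}
In this section $S=P_0$. We formulate the result for $G$; it will be applied to the groups $M_P$. Fix a Haar measure $dx$ on $G$, and let $d\bar x$ be the quotient measure on $G/N_0$.

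\begin{prop}\label{p:ds}
Let $\gs$ belong to the discrete series of $G$, with formal degree $d_\gs$. Then for every $K$-finite $z\in H_\gs$ and every $\eta\in H^{-\infty}_{\gs,\chi}$,
$$
\int_{G/N_0}|\inp{\gs(x)^{-1}z}{\eta}|^2\,d\bar x=d_\gs^{-1}\,\|z\|^2\,(\eta,\eta)_\gs.
$$
\end{prop}

\begin{proof}
The map $E_\gs$ is continuous onto a finite dimensional space, and the $K$-finite vectors are dense in $H_\gs^\infty$. Hence $\eta=E_\gs v$ for a $K$-finite $v$. Put $c(x)=\inp{\gs(x)^{-1}z}{v}$.

Let $\Xi$ be Harish-Chandra's spherical function, and put $\Xi_k(x)=\Xi(x)(1+\log\|x\|)^{-k}$. We use the following results of Harish-Chandra, see \cite[\S\S 4.5, 5.5]{W1} or \cite[\S 3]{W4}. The function $c$ is $O(\Xi_k)$ for every $k$. For large $k$, the function $\Xi_k$ is integrable over $N_0$, and $\Xi\,\Xi_k$ is integrable over $G$. Finally, $\int_K\Xi(xk'y)\,dk'=\Xi(x)\Xi(y)$.

Since $1+\log\|n\|\leq(1+\log\|x\|)(1+\log\|xn\|)$, these results imply that for large $k$,
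$$
\int_G|c(x)c(xn)|\,dx\leq C\int_G\Xi_{2k}(x)\,\Xi_k(xn)\,dx\leq C'\,\Xi_k(n).
$$
Thus $c(x)c(xn)$ is integrable over $G\times N_0$. Moreover, the stable integral that defines $\inp{\gs(x)^{-1}z}{\eta}$ converges absolutely, and equals $\int_{N_0}\chi(n)c(xn)\,dn$. By Fubini's theorem and the Schur orthogonality relations, the integral in the proposition equals
$$
\int_{N_0}\chi(n)\int_Gc(xn)\overline{c(x)}\,dx\,dn=d_\gs^{-1}\|z\|^2\int_{N_0}\chi(n)\inp{v}{\gs(n)v}\,dn.
$$
The last integral is $\inp{v}{E_\gs v}=(\eta,\eta)_\gs$.
\end{proof}

Let $P,Q\in\cP$ satisfy $\fa_P=\fa_Q$, and let $\gs$ belong to the discrete series of $M_P=M_Q$. In \cite[\S 1]{B2} the inner products on $H^{-\infty}_{\gs,\chi_P}$ and $H^{-\infty}_{\gs,\chi_Q}$ are defined by requiring $z\otimes\eta\mapsto\inp{\gs(\dotvar)^{-1}z}{\eta}$ to be an isometry into the relevant $L^2$-space. Rescaling only one of the two invariant measures would rescale the left-hand side of (\ref{e:MS}), so they have to be matched. We take both to be quotients of one Haar measure on $M_P$ by the measures of (\ref{e:measure}).

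By Proposition \ref{p:ds}, both inner products are then $d_\gs^{-1}$ times the canonical ones, and they define the same adjoints. Hence \cite[Thm.~3.1]{B2} is the special case of Theorem \ref{t:MS} in which $S=P_0$ and $\gs$ is square integrable. The relations for Harish-Chandra's $C$-functions follow from this case as in \cite[\S 9]{B2}.

\end{document}
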